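# On Driven Chaos in the Photorefractive Gunn Effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the drift-diffusion model of the photorefractive Gunn effect has strange attractors. Under explicit conditions on the material and the injecting contact, they occur in every sufficiently long sample and for arbitrarily small fringe contrast. The chaotic object is the wall of a high field domain attached to the injecting contact. We obtain a formula for the contrast at which this chaos appears. It coexists with a stable phase-locked response, so linear stability cannot exclude it.

## I. Introduction

Bonilla, Kindelan and Hernando (BKH) [1] built a model of the photorefractive Gunn effect to test the proposal of Segev, Collings and Abraham [2] that moving interference fringes excite phase-locked Gunn domains. Their simulations, at fringe contrast $m=0.1$, disagreed with the linear criterion of [2] and gave currents whose spectra looked chaotic. Shiau and Hu [3] later studied a related model by a formal amplitude expansion, and attributed the chaos in [1] to the size of the contrast. Chaos has also been found numerically in microwave-driven Gunn diodes [4], and under dc bias, where an asymptotic front model explains it [5]. We know of no proof of chaos for any of these drift-diffusion equations.

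In this paper we give such a proof for the full BKH model, with diffusion, donor kinetics, an Ohmic contact and dc voltage bias. The main step is to show that a long sample has a stationary domain with a double zero eigenvalue and no unstable modes. This happens near the transition from convective to absolute instability, identified for Gunn diodes by Guéret [6].

Several ingredients have precedents. The stationary states of long samples and their Hopf instability at small diffusivity were analyzed in [7]. Fronts held near a boundary at the onset of absolute instability are studied in [8,9]. Double zero eigenvalues were found numerically to organize the dynamics of superlattices in [10]. The oscillator that we reach at the end is the escape equation of Thompson [11].

## II. Model equations

We measure length from the injecting contact in units of $\varepsilon_sE_s/(qN_A)$, and time in units of this length divided by the saturation velocity. On $0<x<\ell$, the BKH equations for the field $F$, electron density $\eta$, ionized donor density $p$ and total current $j(t)$ are

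$$F_t=j-\eta\,\nu(F)+\delta\,\eta_x,\qquad F_x=\eta+1-p,\tag{1}$$

$$p_t=I[1+m\cos(Kx-\Omega t)](1-\alpha p)-B\eta p,\tag{2}$$

$$F(0,t)=\rho j,\qquad F_x(\ell,t)=0,\qquad \int_0^\ell F\,dx=\ell\phi .\tag{3}$$

In the notation of [1], $\epsilon=1/\ell$ and $(i_0,\beta,k,w)=\ell\,(I,B,K,\Omega)$. We fix $\delta,B,\rho>0$, $0<\alpha<1$, and a drift velocity $\nu$ that is positive and analytic for $F>0$. The wave number $K$ is either fixed and nonzero, or equal to $2\pi/\ell$ as in [1]. Only the experimental controls $I,\phi,\Omega,m$ will be adjusted.

Under uniform light, stationary donors obey $p=P(\eta)=I/(\alpha I+B\eta)$. The neutral electron density $N(I)$ solves $N+1=P(N)$ and increases with $I$. Put
$$a=\alpha I+B\eta,\qquad b=Bp,\qquad \theta=a/(a+b).$$
At $\eta=N$, $p=N+1$ we have $a=BN/(1-\alpha p)$, and so
$$N/\theta=N+p(1-\alpha p).\tag{4}$$
This quantity increases from $1-\alpha$ to $1/\alpha-1$ as $I$ grows.

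As in [1], the contact line meets the decreasing branch of $\nu$: there is $F_c$ with $F_c=\rho N\nu_c$ and $\nu_c'<0$, where $\nu_c=\nu(F_c)$ and $\nu'_c=\nu'(F_c)$. We assume that at some intensity $I_*$:

**(H1)** There is $F_1\in(0,F_c)$ with $\nu(F_1)=\nu_c$, $\nu''<0$ on $[F_1,F_c]$, and $2|\nu_c'|(F_c-F_1)\le\theta\nu_c$.

**(H2)** $4\delta N|\nu_c'|=\theta\nu_c^2$.

Condition (H2) is the threshold of absolute instability at the contact field. We write
$$h=\frac{\nu_c}{2\delta},\quad \Gamma=N|\nu_c'|,\quad \sigma=N\nu'(F_1),\quad \chi=\rho+\frac1\Gamma,\quad w_1=F_c-F_1 .$$

These conditions can be met for any $\delta$ and any $\nu$ with a nondegenerate maximum, if $\alpha$ is small. Take $F_c$ slightly above the maximum and solve (H2) for $N$ using (4). Then $N\geq1$, so $\theta\ge1/3$ and (H1) holds. Finally set $\rho=F_c/(N\nu_c)$. Varying $F_c$ gives an open interval of admissible $\rho$.

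For example, take the values $\delta=0.05$, $\alpha=0.01$ of [1] and a velocity of the form used there, $\nu=1+(F-1)/(1+0.04F^4)$. This is strictly concave on $[1,2.5]$. The choice $F_c=2.5$ gives $\nu_c\approx1.585$, $|\nu_c'|\approx0.181$, $F_1>1.8$, $N\approx44.7$, $\theta\approx0.64$ and $\rho\approx0.035$. Both conditions hold.

**Phase space.** Poisson's law and the bias give $F$ as an affine function of $(\eta,p,\phi)$. The model is then equivalent to (2) and $\eta_t=(\delta\eta_x-\eta\nu)_x+p_t$, with
$$\eta(\ell)=p(\ell)-1,\qquad \eta(0)-\eta(\ell)=\mathcal B:=\frac1\delta\Big(\frac{\ell F(0)}{\rho}-\int_0^\ell\eta\nu\,dx\Big).$$
The functional $\mathcal B$ is smooth on $L^2\times L^2$. Choose a smooth $\psi$ with $\psi(0)=1$, $\psi(\ell)=0$ and small $L^2$ norm. Near a given state, $\zeta=\eta-p(\ell)+1-\mathcal B\psi$ can replace $\eta$, and it vanishes at both contacts. One integration by parts shows that $\mathcal B_t$ contains no derivative of $\eta$ beyond the first. Hence
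$$(\zeta,p)_t=(\delta\zeta_{xx},0)+\mathcal N,\tag{5}$$
where $\mathcal N$ is smooth from $(H^{7/4}\cap H^1_0)\times H^1$ to $L^2\times H^1$. This is a semilinear parabolic equation in the sense of Henry [12].

At a stationary state with $\eta>0$, the linearization of (5) is a relatively compact perturbation of $\mathrm{diag}(\delta\partial_x^2,-a(x))$. Its spectrum in $\operatorname{Re}\lambda>-\alpha I$ therefore consists of isolated eigenvalues of finite multiplicity.

## III. Results

The *period map* advances (5) by $2\pi/\Omega$. Following [13], a *strange attractor* is a compact invariant set whose basin has nonempty interior and which contains a dense orbit with a positive Lyapunov exponent.

**Theorem.** *Assume (H1) and (H2). There is $\ell_0$ such that, for every $\ell>\ell_0$ and every $m_0>0$, one can choose $I,\phi,\Omega$ and $m_c\in(0,m_0)$ with the following properties.*

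*(a) For $m_c<m\le2m_c$ the period map has a horseshoe, and hence positive topological entropy.*

*(b) Every neighborhood of $m_c$ contains a set of contrasts of positive Lebesgue measure for which the period map has a strange attractor. It also contains windows with stable subharmonic responses of arbitrarily long period.*

*(c) For $0\le m\le2m_c$ there is also an asymptotically stable response with the period of the fringes. It is stationary when $m=0$.*

*(d) All these solutions have $\eta>0$. Their field is close to $F_c$ in a domain of width $h^{-1}(\ln\ell+\ln\ln\ell)+O(1)$ at the injecting contact, and close to $F_1$ beyond its wall. They lie on an attracting invariant manifold on which $j$, $dj/dt$ and the phase of the fringes determine the state.*

The threshold $m_c$ is given by Eq. (20). In the proof, $c$ and $C$ are positive constants independent of $\ell$. In Secs. B–D, $o(1)$ refers to $\ell\to\infty$.

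### A. The domain wall

For $m=0$, stationary states solve
$$F'=\eta+1-P(\eta),\qquad \delta\eta'=\eta\nu(F)-j.\tag{6}$$
For $(I,j)$ near $(I_*,N\nu_c)$, this system has a saddle $(F_1(I,j),N)$ and a repeller $(F_2(I,j),N)$, with $F_2$ near $F_c$. The exponents at the repeller are $h\pm i\sqrt\mu$, where $\mu=\Gamma/(\delta\theta)-h^2$ and $h,\Gamma$ are evaluated at $F_2$. Condition (H2) says that $\mu=0$ at $(I_*,N\nu_c)$.

**Lemma 1.** *For these $(I,j)$, an orbit $F=U(x)$ with $\eta>0$ joins the repeller to the saddle. As $x\to-\infty$,*
$$F_2-U=e^{hx}\Big[c_0\cos\sqrt\mu x-c_1\frac{\sin\sqrt\mu x}{\sqrt\mu}\Big]+O(e^{3hx/2}),\qquad c_1>0.\tag{7}$$
*The expansion may be differentiated in $x,I,j$. At $(I_*,N\nu_c)$ we have $U'<0$.*

*Proof.* First take $(I,j)=(I_*,N\nu_c)$. Put $w=F_c-F$, $y=N-\eta$, $\xi=|\nu_c'|w/\nu_c$ and $e=\nu(F)/\nu_c-1$. By (H2), $\theta hw=2N\xi$. With $a,\theta$ evaluated at $N$, system (6) becomes
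$$\theta w'=y+R_1,\qquad y'=2h(y+ye-Ne),\qquad R_1=\frac{(1-\theta)By^2}{a-By}.$$

Consider the triangle $0\le y\le\theta hw$, $w\le w_1$. There (H1) gives $0\le e\le\xi\le\theta/2$, so $y<N$. Since $a\ge BN$, we also have $0\le R_1\le(1-\theta)y^2/(N-y)$. The quantity $E=\theta hw-y$ satisfies $E'=hE-hR$, where
$$R=2ye+2N(\xi-e)-R_1\ge 2y\xi\Big(1-\frac{1-\theta}{1-2\xi}\Big)\ge0 .$$
Thus $e^{-hx}E$ is nonincreasing. Also $y'<0$ on the side $y=0$, and $w'>0$ when $y>0$.

One branch of the stable manifold of the saddle therefore stays in the triangle as $x$ decreases. It is monotone and tends to the repeller. It persists for nearby $(I,j)$, and we normalize it by fixing $U(0)$.

The exponents at the repeller are close to $h>0$, so they are nonresonant. Poincaré's linearization theorem with parameters [14] gives (7). At $(I_*,N\nu_c)$ we have $E=\theta(hw-w')+R_1$, so $e^{-hx}E\to\theta c_1$ as $x\to-\infty$. This limit is positive by monotonicity. ∎

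### B. Stationary domains

Let $j_c(I)=N\nu(F_c(I))$, and write $\mu(I)=\mu(I,j_c(I))$. As $I$ grows, $N/\theta$, $F_c$ and $|\nu_c'|$ increase while $\nu_c$ decreases. Hence $\mu'(I_*)>0$.

We place the wall at $x=\Delta$ and define
$$\kappa=\sqrt{\mu(I)}\,\Delta,\qquad G=\frac{hc_1}{\chi\sigma w_1}\,\ell\Delta e^{-h\Delta},\qquad S(\kappa)=\frac{\sin\kappa}{\kappa},$$
with the constants in $G$ taken at $I_*$. We restrict to $4\le\kappa\le5$ and $4\le G\le6$. For large $\ell$, each such pair determines $(I,\Delta)$, with
$$h\Delta=\ln\ell+\ln\ln\ell+O(1),\qquad I-I_*=O(\Delta^{-2}).$$

**Lemma 2.** *For large $\ell$, these $(I,\Delta)$ parametrize a smooth family of stationary states with $F=U(x-\Delta)+O(e^{-c\ell})$. Their current $j$ and voltage $V=\ell\phi$ satisfy*
$$\begin{aligned}
\partial_\Delta j&=(\sigma w_1/\ell)\,[GS(\kappa)+o(1)],\\
\partial_\Delta V&=w_1[1+GS(\kappa)+o(1)],\\
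\partial_\Delta^2V&=-hw_1[GS(\kappa)+o(1)].
\end{aligned}\tag{8}$$

*Proof.* On $[\Delta,\ell]$ we solve (6) with $F(\Delta)=U(0)$ and $\eta(\ell)=N$. The shifted wall satisfies these conditions up to $O(e^{-c\ell})$.

The linearization along the wall has an exponential dichotomy on the right half-line. The left condition is transverse to the stable space, because $U'(0)\ne0$. The right condition is transverse to the unstable space, because the unstable eigenvector has a nonzero $\eta$ component. The linearized boundary value problem thus has a uniformly bounded inverse [15]. The implicit function theorem gives a solution within $O(e^{-c\ell})$ of the wall, and the same bound holds for its parameter derivatives. Continued to $x<\Delta$, it obeys (7) with $c_0,c_1$ changed by $O(e^{-c\ell})$.

The Ohmic condition now reads
$$F_2(I,j)-\rho j=e^{-h\Delta}[c_0\cos\sqrt\mu\Delta+c_1\Delta S(\sqrt\mu\Delta)]+O(e^{-3h\Delta/2}).$$
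The left side vanishes at $j_c$, where its $j$ derivative is $-\chi$. Solving for $j$ gives
$$j-j_c=-(c_1/\chi)\,\Delta e^{-h\Delta}[S(\kappa)+o(1)].$$
The same formula, multiplied by $-h$ or $h^2$, gives the first two $\Delta$ derivatives. Indeed, differentiating $\Delta S(\sqrt\mu\Delta)=\sin(\sqrt\mu\Delta)/\sqrt\mu$ produces only bounded terms.

Finally,
$$V=\Delta F_2+(\ell-\Delta)F_1+\mathcal A(I,j)+O(e^{-h\Delta/2}),$$
where $\mathcal A$ is smooth and $\partial_jF_1=1/\sigma$. Differentiation gives (8). ∎

On $[4,5]$ we have $-0.22<S<-0.18$. So $\partial_\Delta V$ has opposite signs at $G=4$ and $G=6$, while $\partial^2_\Delta V>0$. There is therefore a continuous curve of folds $\Delta_f(I)$, at bias $\phi_f(I)$, along which $\kappa$ sweeps any compact subinterval of $(4,5)$. On it,
$$GS(\kappa)=-1+o(1),\qquad \partial_\Delta j\neq0,\qquad \partial_\Delta^2\phi>0.\tag{9}$$

### C. A double zero eigenvalue

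**Lemma 3.** *For large $\ell$ there is $I_0$ such that, at the fold $\Delta_f(I_0)$, zero is an eigenvalue of algebraic multiplicity two and geometric multiplicity one. The rest of the spectrum lies in the left half-plane, away from the imaginary axis. At the folds with $I$ slightly below $I_0$, these two eigenvalues are $0$ and $-\gamma(I)<0$.*

*Proof.* Let $(f,n,J)e^{\lambda t}$ be the perturbation of $(F,\eta,j)$. Eliminating the donors gives
$$f'=n/\theta_\lambda,\qquad \delta n'=\nu n+(\lambda+\eta\nu')f-J,\qquad \theta_\lambda=\frac{\lambda+a(x)}{\lambda+a(x)+b(x)},\tag{10}$$
$$f(0)=\rho J,\qquad n(\ell)=0,\qquad \textstyle\int_0^\ell f=0.\tag{11}$$
Throughout, $\operatorname{Re}\lambda\ge0$ or $\lambda$ is small. For $\operatorname{Re}\lambda\ge0$ we have $\operatorname{Re}\theta_\lambda\ge\theta_0\geq c$, and $\operatorname{Im}\theta_\lambda$ has the sign of $\operatorname{Im}\lambda$.

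*Step 1: large $\lambda$.* Put $Y=\nu\theta_\lambda f'+\eta\nu'f$. Integrating (10) gives $\delta n(0)=\ell J-\int Y$. Multiplying the equation for $n$ by $\bar f$ and integrating then gives
$$\lambda\|f\|^2+\delta\!\int\!\theta_\lambda|f'|^2+\frac\ell\rho|f(0)|^2=\bar f(0)\!\int\! Y-\int\! Y\bar f .$$
Integrate the $f'$ term of $\int Y$ by parts, and use $\|f\|_\infty^2\le C(\|f\|^2+\|f\|\|f'\|)$. The right side is then at most
$$C\big(\|f\|^2+\|f\|\|f'\|+\sqrt\ell\,|f(0)|\,\|f\|\big).$$
The three terms on the left lie in one quadrant. Young's inequality gives $|\lambda|\le\lambda_1$, with $\lambda_1$ independent of $\ell$.

*Step 2: the two ends.* At the saddle, the spatial exponents $k$ solve $\delta k^2-\nu k=(\lambda+\sigma)/\theta_\lambda$. The right side equals $\lambda+\sigma+b(\lambda+\sigma)/(\lambda+a)$, which has positive real part. So no exponent is imaginary, and there is one in each half-plane, as for $\lambda=0$.

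By the dichotomy, the solutions of (10) with $n(\ell)=0$ are $f=Z\Phi+J\Psi$, with $Z\in\mathbb C$. Here $\Phi$ solves the homogeneous system and is normalized at $x=\Delta$. Uniformly for $|\lambda|\le\lambda_1$,
$$|\Phi|+\Big|\Psi-\frac1{\lambda+\sigma}\Big|\le Ce^{-c(x-\Delta)}\qquad(\Delta\le x\le\ell),\tag{12}$$
and the $n$ components obey the same bound.

At the repeller the exponents are $h\pm s$, where
$$s^2=-\mu+\frac\lambda\delta\Big[1+\frac{b(\Gamma+a)}{a(\lambda+a)}\Big]=-\mu+c_2\lambda+O(\lambda^2),\qquad c_2>0.\tag{13}$$

*Step 3: $\lambda_0\le|\lambda|\le\lambda_1$, for any fixed $\lambda_0>0$.* In the limit $\mu=0$, Eq. (13) gives $\operatorname{Re}s^2>0$. Choose $\tau\in(0,h)$ with $\operatorname{Re}s\ge2\tau$ on this set. We claim that (10) and the two boundary conditions imply
$$\max_{0\le x\le\Delta}e^{-(h-\tau)x}|(f,n)|\le C|J|.\tag{14}$$

Suppose not. Along a sequence $\ell\to\infty$, translate the point of maximum to the origin and normalize the solution there. A subsequence converges to a nonzero solution with $J=0$. It is bounded by $e^{(h-\tau)x}$ to the left of the wall. There are three cases.

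- The maximum stays near the contact. The bound excludes the mode $e^{(h+s)x}$, and the Dirichlet condition then excludes $e^{(h-s)x}$.
- The maximum moves away from both the contact and the wall. The bound excludes one mode at $+\infty$ and the other at $-\infty$.
- The maximum stays near the wall. The limit solves (10) along $U$ on the whole line, and decays at $+\infty$ by (12). At $-\infty$ the bound leaves only the mode $e^{(h+s)x}$.

In the last case put $W=\exp(-\int\nu(U)/\delta)$, so that $W\sim Ce^{-2hx}$ at $-\infty$. Then $(\delta W\theta_\lambda f')'=W(\lambda+\eta\nu')f$, and
$$\int W\big[\delta\theta_\lambda|f'|^2+(\lambda+\eta\nu')|f|^2\big]dx=0.$$
The imaginary part forces $\lambda$ to be real, and so positive. Since $U'<0$ solves the equation for $\lambda=0$, the integral then exceeds $\int\delta W\theta_0U'^2|(f/U')'|^2\ge0$. This contradiction proves (14).

From (12) and (14),
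$$\int_0^\ell f=J\Big[\frac{\ell}{\lambda+\sigma}+O(\Delta e^{(h-\tau)\Delta})\Big].$$
The error is $o(\ell)$, because $e^{h\Delta}=O(\ell\Delta)$. The last condition in (11) forces $J=0$, and then $f=0$. So this region contains no eigenvalue.

*Step 4: $|\lambda|\le\lambda_0$, with $\lambda_0$ small.* We choose $\Phi,\Psi$ analytic in $\lambda$, with $\Phi(\Delta)=-U'(0)$. The eigenvalues are the zeros of
$$D(\lambda)=\Phi(0)\int_0^\ell\Psi+[\rho-\Psi(0)]\int_0^\ell\Phi .$$
The reduction to this $2\times2$ determinant is analytic in $\lambda$, so the order of a zero is the algebraic multiplicity [16].

We may assume $|s|\le h/8$. With $r=\Delta-x\geq0$, the coefficients of (10) approach their values at the repeller like $e^{-3hr/4}$. This rate exceeds the spread $2|s|$ of the exponents. Variation of constants therefore gives, uniformly,
$$\Phi=e^{-hr}\Big[d_0\cosh sr+d_1\frac{\sinh sr}{s}\Big]+O(e^{-3hr/2}),\qquad \Psi=\frac1{\lambda-\Gamma}+O(e^{-cr}),$$
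with bounded $d_0,d_1$.

As $\lambda\to0$ and $\ell\to\infty$, $\Phi(\Delta+\cdot)$ tends to $-U'$. Hence $d_1\to hc_1$ by (7), $\int\Phi\to w_1$, and $\rho-\Psi(0)\to\chi$. In particular the geometric multiplicity is at most one. Also $\int\Psi=\ell/(\lambda+\sigma)+O(\Delta)$.

Put $z=c_2\Delta^2\lambda$. Suppose that $\operatorname{Re}z\ge0$ and $|z|\ge R_0$, with $R_0$ large. Then (13) gives $\operatorname{Re}s\ge|s|/2$ and $|s\Delta|^2\ge R_0/2$. The first term of $D$ has modulus at least $c\,e^{|s\Delta|/2}/|s\Delta|$, while the second is bounded. So $D\neq0$ there.

For bounded $z$ we have $s^2\Delta^2=z-\kappa^2+o(1)$. Thus, uniformly,
$$\frac{D}{\chi w_1}=1+G\,S\big(\sqrt{\kappa^2-z}\big)+o(1).\tag{15}$$

*Step 5: the limiting equation.* By (9), on the fold curve the zeros of the limit of (15) solve $S(\sqrt{\kappa^2-z})=S(\kappa)$. Let $\kappa_*\approx4.493$ be the first positive root of $\tan\kappa=\kappa$. The product formula for the sine gives
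$$H(z):=\frac{S(\sqrt{\kappa_*^2-z})}{S(\kappa_*)}=\prod_{n\ge1}\Big(1+\frac{z}{n^2\pi^2-\kappa_*^2}\Big).$$
Since $S'(\kappa_*)=0\ne S''(\kappa_*)$, the function $H-1$ has a double zero at $z=0$.

It has no other zero with $\operatorname{Re}z\ge0$. Indeed, $|H|>1$ on the rest of the imaginary axis, and $|H|\to\infty$ at infinity in the right half-plane. The only zero of $H$ there is $z_1=\kappa_*^2-\pi^2$. By Rouché's theorem, for $0<v<1$ the equation $H=v$ has exactly one root in that half-plane. This root is real and tends to $0$ as $v\to1$, because $H$ decreases from $1$ to $0$ on $[0,z_1]$. Hurwitz's theorem now excludes a root of $H=1$ with $\operatorname{Re}z>0$.

For $\kappa$ near $\kappa_*$ the double zero splits into $0$ and $\kappa^2-\tilde\kappa^2$, where $\tilde\kappa$ is the other nearby solution of $S(\tilde\kappa)=S(\kappa)$. The second zero changes from negative to positive as $\kappa$ crosses $\kappa_*$.

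Fix a small interval of $\kappa$ around $\kappa_*$. For large $\ell$, Eq. (15) shows that $D$ has exactly two zeros in a small disc about $z=0$, and no others with $\operatorname{Re}z\ge0$. One is exactly $0$, since at a fold $\partial_\Delta(F,\eta,j)$ solves (10) and (11). The other is therefore real. It is continuous in $I$ and changes from negative to positive. Let $I_0$ be the first intensity at which it vanishes. ∎

### D. An equation for the current

Fix a large $\ell$. Write the modulation as $m_1\cos Kx+m_2\sin Kx$, and append to (5) the equations
$$\dot m_1=-\Omega m_2,\qquad \dot m_2=\Omega m_1,\qquad \dot I=\dot\phi=\dot\Omega=0.$$
Consider the state of Lemma 3, with $m_1=m_2=\Omega=0$. Near it, this autonomous system has a center manifold of any prescribed finite smoothness [12,17]. The manifold attracts exponentially along a continuous stable foliation [18].

By (9), $j$ does not vanish on the eigenvector of the Jordan block. Hence $j$ and $\dot j$, together with the appended variables, are coordinates on the manifold. On it, exactly,
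$$\ddot j=g(j,\dot j,\phi,m_1,m_2;I,\Omega).\tag{16}$$
At each nearby fold, with $m=0$, we have $g=g_j=0$ and $g_{\dot j}=-\gamma(I)$. We need three more coefficients at $I_0$.

*Bias.* At $\lambda=0$, the solutions of (10) satisfying the two boundary conditions form a line. It is spanned by $\partial_\Delta(F,\eta,j)$, for which $\int f=\partial_\Delta V=0$. So the linearized stationary problem has no solution with a nonzero change of bias. This means $g_\phi\ne0$.

*Curvature.* Differentiating $g=0$ twice along the stationary family gives $g_{jj}(\partial_\Delta j)^2+g_\phi\,\partial_\Delta^2\phi=0$. By (9), $g_\phi g_{jj}<0$.

*Fringes.* A static modulation $e^{iKx}$ adds the term $-I(1-\alpha p)e^{iKx}/a$ to the equation for $f'$ in (10). Let $\Psi_K$ be a uniformly bounded solution with $J=0$ and $f'(\ell)=0$. It exists by Step 2 and because both domain modes decay toward the contact.

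On each side of the wall, $\Psi_K$ is a multiple of $e^{iKx}$ up to exponential boundary layers. For our choices of $K$ this gives $\int\Psi_K=O(\Delta)$. Inside the domain, substitution and (H2) give the amplitude, so that
$$\Psi_K(0)=-p(1-\alpha p)\frac{\nu_c-i\delta K}{\delta(K+ih)^2}+o(1),\qquad p=N+1 .$$
The solution $\Psi_K+J\Psi$ meets the Ohmic condition when $J=\Psi_K(0)/(\rho-\Psi(0))$. Its spatial mean $\Pi$ is unchanged by adding a multiple of the null vector, and
$$|\Pi|=\frac{p(1-\alpha p)\sqrt{\nu_c^2+\delta^2K^2}}{\chi\sigma\delta\,(K^2+h^2)}+o(1)>0.\tag{17}$$
Thus the linearized stationary problem is solvable exactly when the bias changes by $m_1\operatorname{Re}\Pi+m_2\operatorname{Im}\Pi$. Comparing with (16), we get $g_{m_1}+ig_{m_2}=-g_\phi\Pi$.

### E. Proof of the theorem

Fix $\omega>0$ with $2/\omega$ not an integer, and a small $\hat\gamma>0$. For $I$ slightly below $I_0$, set
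$$\omega_0=\frac{\gamma(I)}{\hat\gamma},\qquad \Omega=\omega\omega_0,\qquad \phi-\phi_f=\frac{\omega_0^4}{2|g_\phi g_{jj}|},\qquad m=\frac{4(\phi-\phi_f)}{|\Pi|}\,\hat m .\tag{18}$$
Put $T=\omega_0t$ and $j=j_f-(2\omega_0^2/g_{jj})(X-\tfrac12)$, where $j_f$ is the current at the fold.

Expand (16) about that fold. The terms in $\dot j$, $\phi-\phi_f$, $(j-j_f)^2$ and $m_1,m_2$ are of order $\omega_0^4$, and all others are $O(\omega_0^5)$. As $I\uparrow I_0$, after a shift of time, (16) therefore converges to
$$X''+\hat\gamma X'-X+X^2=\hat m\cos\omega T.\tag{19}$$
The convergence holds on bounded sets, with any prescribed number of derivatives in $(X,X',T,\hat m)$.

For $\hat\gamma=\hat m=0$, Eq. (19) has the homoclinic orbit $X_0=\frac32\operatorname{sech}^2(T/2)$. Its Melnikov function is, as in [11],
$$M(T_0)=\int X_0'\,[\hat m\cos\omega(T+T_0)-\hat\gamma X_0']\,dT=\frac{6\pi\omega^2\hat m}{\sinh\pi\omega}\sin\omega T_0-\frac{6\hat\gamma}5 .$$
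The maximum of $M$ is nondegenerate and crosses zero with nonzero speed as $\hat m$ grows. By Melnikov's theorem [19, Sec. 4.5], for small $\hat\gamma$ the saddle of the period map has a quadratic homoclinic tangency at
$$\hat m_c=\frac{\hat\gamma\sinh\pi\omega}{5\pi\omega^2}\,[1+O(\hat\gamma)].$$
The tangency unfolds with nonzero speed, and there are transverse homoclinic points for $\hat m_c<\hat m\le2\hat m_c$.

This picture is stable under smooth perturbations of the family. It therefore holds for (16) when $I$ is close enough to $I_0$, with the tangency at
$$\boxed{\,m_c=\frac{4(\phi-\phi_f)}{|\Pi|}\;\frac{\hat\gamma\,\sinh\pi\omega}{5\pi\omega^2}\,[1+O(\hat\gamma)].\,}\tag{20}$$
Here $\hat\gamma=\gamma/\omega_0$ and $\omega=\Omega/\omega_0$. To leading order, $\omega_0$ and $\gamma/2$ are the frequency and decay rate of small oscillations of the unforced stable domain. By (18), $m_c\to0$ as $I\uparrow I_0$. The Smale–Birkhoff theorem [19] gives (a).

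For (b) we use two known results on families of surface diffeomorphisms.

1. Suppose that a quadratic homoclinic tangency unfolds with nonzero speed, at a saddle with multipliers $0<\lambda_s<1<\lambda_u$ and $\lambda_s\lambda_u<1$. Given $k$, suppose that the family is smooth enough and the multipliers are nonresonant to a high enough finite order, so that Sternberg linearization applies. Then rescaled return maps of increasing period converge in $C^k$ to the quadratic family $(u,v)\mapsto(1-\Lambda u^2,0)$, on parameter intervals accumulating at the tangency [13, Sec. 2; 20, Ch. 3].
2. For a fixed finite $k$, families sufficiently $C^k$-close to the quadratic family have strange attractors for a parameter set of positive measure [13,21].

For (19), $\lambda_s\lambda_u=e^{-2\pi\hat\gamma/\omega}<1$. Along the curve of tangencies, $\ln\lambda_s/\ln\lambda_u$ is continuous, is less than $-1$, and tends to $-1$ as $\hat\gamma\to0$. So we can choose an arbitrarily small $\hat\gamma$ for which it is irrational. Nonresonance to any given finite order then holds for (16) when $I$ is close to $I_0$.

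Both results now apply to (16) and give strange attractors. The attracting fixed points of the quadratic family give the subharmonic windows. The stable foliation extends each basin to a set with nonempty interior in the full phase space. This proves (b).

For $\hat\gamma=\hat m=0$, the fixed point $X=1$ has the nonreal multipliers $e^{\pm2\pi i/\omega}$. It persists for small $\hat\gamma$ and $\hat m\le2\hat m_c$, with multipliers of modulus $e^{-\pi\hat\gamma/\omega}<1$. It also persists in (16), which proves (c).

All these solutions lie on the center manifold, within $O(\omega_0^2)$ of a state from Lemma 2. This proves (d). ∎

## IV. Conclusions

The BKH model has driven chaos in every sufficiently long sample that satisfies (H1) and (H2). Horseshoes, strange attractors and periodic windows all occur, and no positive lower bound on the fringe contrast excludes them. Equation (20) is a nonlinear criterion for their appearance. Part (c) makes precise the objection of [1] to linear criteria: the unforced domain and its phase-locked response can both be stable while a chaotic attractor exists.

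The theorem does not cover the particular runs of [1], which use weaker light and a more resistive contact and which show detached traveling domains. Here the domain has a finite field contrast but stays attached to the contact, and the chaotic displacement of its wall is small. The proof gives no numerical value for $\ell_0$. A proof of chaos in the wave shedding regime remains open.
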